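\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\tp}{^{\top}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sn}{\mathcal{S}_n}

\title{\textbf{A Short Proof of the Null Limits for Testing the Order of Multivariate Normal Mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasahara and Shimotsu (2019) found the limiting null distributions of the likelihood ratio and EM test statistics for $M_0$ against $M_0+1$ components in heteroscedastic multivariate normal mixtures. This paper gives a short proof of these limits for every dimension and every $M_0\geq1$. A power series in two scalar variables replaces the high-order derivatives of the mixture density, and the cube root of the density ratio turns a pointwise expansion into a uniform one. The covariates need two moments instead of ten, and the parameter space need not be compact. We also correct one hypothesis: when the fitted weights are bounded below by $\epsilon_1$, the likelihood ratio statistic has the stated limit if and only if every true weight exceeds $2\epsilon_1$.
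\end{abstract}

\section{Introduction}

Choosing the number of components is a basic step in fitting a normal mixture, and the corresponding testing problem is nonregular. When a component is split in two, the separation of the means can be absorbed to second order by the covariance matrix. The split is therefore visible only through scores of third and fourth order.

For univariate responses, EM tests were developed by \citet{CL09}, \citet{CLF12} and \citet{KS15}, and score-type tests by \citet{ABCS22}. The multivariate problem was solved by \citet{KS19}, henceforth KS. Their main result, Propositions 2--4 of that paper, states that the likelihood ratio test statistic (LRTS) and the EM test statistic converge to a maximum of squared lengths of Gaussian projections on cones. We know of no other proof. Recent general theories do not cover the result: \citet{LPRH26} assume strong identifiability, which fails here, and \citet{EHBA26} allow the information to be singular only at isolated values of a nuisance parameter.

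This paper gives a shorter proof of the three propositions. We keep the reparameterization of KS, up to scale, and replace the four steps that follow it.
\begin{enumerate}
\item The moment generating function of a split component depends on the split only through a linear form $\ell$ and a quadratic form $q$. One scalar calculation, (\ref{series}), then does the work of the multivariate differentiation in Lemmas 6 and 7 of KS and of the term-by-term remainder analysis in their Lemma 1.
\item By the inequality $\min\{|q|^2,|\ell|^4\}\leq|\ell|^2|q|$, the local parameter can be chosen to lie exactly in the limiting cones. This removes their sample-size-dependent partition, the rate calculations of their Lemma 9, and the appeal to \citet{A99}.
\item The cube root of the density ratio has an explicit square-integrable envelope. Remainders therefore need to be estimated only at a fixed data point.
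\item For the EM test it is enough that the weights stay away from zero. The statistic is then squeezed between the bounds already obtained for the LRTS.
\end{enumerate}
The outside results we use are textbook empirical process theory and the identifiability of normal mixtures. For consistency KS cite \citet{CT09} and \citet{Al14}, whose model has no covariates, so we include a direct proof. We do not revisit the further results of KS on local alternatives, the bootstrap and homoscedastic mixtures.

Several ingredients have precedents. Cumulants and generating functions of normal mixtures are used to study estimation rates by \citet{HP15} and by \citet{ZZ26}, who settle a conjecture of \citet{HN16}. Expanding a root of the density ratio is Le Cam's method, applied to mixtures by \citet{LS03} and KS; see \citet{G02} for related likelihood inequalities and \citet{P01} for powers other than the square root. Cone limits go back to \citet{C54}, and matching upper and lower bounds for EM tests appear in \citet{CL09}. The consistency proof averages the fitted and true densities, as in \citet{vdG00}.

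Section 2 states the results for the LRTS and Section 3 the result for the EM test. Appendix A deduces them from three lemmas, which are proved in Appendices B and C.

A polynomial is identified with its coefficient vector, and $|\cdot|$ is the Euclidean norm. The letter $C$ denotes a finite constant that may vary between occurrences, and $a\asymp b$ means $a\leq Cb$ and $b\leq Ca$. For a function $r$ of one observation, $Pr$ is its expectation, $P_nr$ its sample mean, and $\nu_nr:=\sqrt n(P_nr-Pr)$. We abbreviate ``with probability approaching one'' to w.p.a.1.

\section{Heteroscedastic multivariate normal mixtures}

Write $\theta=(\mu,\Sigma)$, and let $f(x|z;\gamma,\theta)$ be the density of $N(\mu+\gamma\tp z,\Sigma)$ on $\mathbb R^d$. An $M$-component parameter $\vartheta$ consists of weights $\alpha_j\geq0$ that sum to one, a matrix $\gamma\in\Theta_\gamma$, and components $\theta_j\in\Theta_\mu\times\Theta_\Sigma$ with $\Sigma_j$ positive definite. Its density and log-likelihood are
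\[
f_\vartheta(x|z):=\sum_{j=1}^M\alpha_jf(x|z;\gamma,\theta_j),\qquad L_n(\vartheta):=\sum_{i=1}^n\log f_\vartheta(X_i|Z_i).
\]
We reserve $\eta$ for an $M_0$-component parameter, with the last weight omitted. Throughout, the $(X_i,Z_i)$ are i.i.d.\ with conditional density $f_0:=f_{\eta^*}$, where the $\alpha_j^*$ are positive and the $\theta_j^*$ are distinct.

The penalized log-likelihood is $PL_n:=L_n+p_n$, where
\begin{equation}\label{pen}
p_n(\vartheta):=-a_n\sum_{j=1}^M\left\{\operatorname{tr}(\Omega_j\Sigma_j^{-1})-\log\det(\Omega_j\Sigma_j^{-1})-d\right\}.
\end{equation}
The penalty is nonpositive and vanishes when $\Sigma_j=\Omega_j$ for all $j$. In this section every $\Omega_j$ is the one-component estimate of $\Sigma$, the sample covariance of the least squares residuals. The null estimator $\widehat\eta$ maximizes $PL_n$ over $M_0$-component parameters. For $M_0=1$ it is, w.p.a.1, the ordinary maximum likelihood estimator. As in KS, all maximizers are taken to exist.

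\subsection{Scores, cones and reparameterization}

Let $\ell$ range over the linear forms and $q$ over the quadratic forms on $\mathbb R^d$, and define
\[
\Lambda^1:=\{\ell q+q^2\},\qquad\Lambda^2:=\{\ell q-\ell^4\}.
\]
Rescaling $\ell$ and $q$ shows that each set is unchanged when the cubic and quartic parts are multiplied by separate positive constants.

Let $s_\eta:=\nabla_\eta f_{\eta^*}/f_0$ be the score of the null model. For $m\leq M_0$, define the vector $s^m$ by requiring that, for every sum $T$ of a cubic and a quartic form,
\[
T\tp s^m=\alpha_m^*\,T(\nabla_\mu)f(x|z;\gamma^*,\theta_m^*)/f_0 .
\]
Stack these scores as $s:=(s_\eta,s^1,\ldots,s^{M_0})$, and put $\I:=P(ss\tp)$.

\begin{assumption}\label{A1}
(a) $\gamma^*$ and the $\theta_j^*$ are interior points of their parameter spaces. (b) $E|Z|^2<\infty$ and $\I$ is nonsingular. (c) In each penalty, $a_n\geq1/n$ and $a_n=O(1)$.
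\end{assumption}
Part (a) is implicit in KS. The sequence $a_n$ may differ between the null and alternative fits.

Let $\bar s^m$ be the residual from the $L^2(P)$ projection of $s^m$ on $s_\eta$. Let $(G^1,\ldots,G^{M_0})$ be centered Gaussian with the same covariance as $(\bar s^1,\ldots,\bar s^{M_0})$, and let $\I^m:=\operatorname{Var}(G^m)$. The limits are expressed through
\begin{equation}\label{vm}
v_m:=\sup_{T\in\Lambda^1\cup\Lambda^2}\left\{2T\tp G^m-T\tp\I^mT\right\}.
\end{equation}
These are the variables $v_m$ of KS. Their vectors $\lambda_{\mu v}$, $\lambda_{v^2}$ and $\lambda_{\mu^4}$ list the coefficients of $\ell q$, $q^2$ and $\ell^4$, and the factorials in their scores are absorbed by rescaling. A maximizer $\widehat t$ over the closure of $\Lambda^j$ is a projection of $(\I^m)^{-1}G^m$ in the norm given by $\I^m$, and optimality along its ray shows that the maximum is $\widehat t\tp\I^m\widehat t$.

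We next describe how to split component $m$ of $\eta$ in the proportions $\tau$ and $1-\tau$. Identify $\theta_m$ with its cumulant generating function $c(u)=\mu_m\tp u+u\tp\Sigma_mu/2$. Let $B$ equal $\sqrt{(1-\tau)/\tau}$ with probability $\tau$ and $-\sqrt{\tau/(1-\tau)}$ otherwise, and put $\kappa:=EB^3$. Replace the component by the mixture, over $B$, of the normal laws with cumulant generating functions
\begin{equation}\label{split}
c-\ell^2/2+B(\ell+q-\kappa\ell^2/6).
\end{equation}
Placing these two laws in positions $m$ and $m+1$ gives an $(M_0+1)$-component parameter $\vartheta$. Every pair $c_1,c_2$ of normal laws arises in exactly one way, because
\begin{equation}\label{inverse}
\sqrt{\tau(1-\tau)}\,(c_1-c_2)=\ell+(q-\kappa\ell^2/6),\qquad \tau c_1+(1-\tau)c_2=c-\ell^2/2
\end{equation}
determine $\ell$, $q$ and $c$ in turn. This is the reparameterization in Section 2.1 of KS, rescaled.

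Put $\psi:=(\eta-\eta^*,\ell,q)$ and $\N_m(\delta,\epsilon):=\{\vartheta:|\psi|\leq\delta,\ \epsilon\leq\tau\leq1-\epsilon\}$. With $\omega:=(\kappa^2+3)/36$, define
\begin{equation}\label{tdef}
t:=(\eta-\eta^*,0,\ldots,T,\ldots,0),\qquad
T:=\begin{cases}\ell q+q^2/2&\text{if }|q|\geq|\ell|^2,\\ \ell q-\omega\ell^4&\text{if }|q|<|\ell|^2,\end{cases}
\end{equation}
where $T$ occupies the block of $s^m$. Then $t$ lies in the cone
\[
\K_m:=\{(h_\eta,0,\ldots,T,\ldots,0):h_\eta\text{ arbitrary},\ T\in\Lambda^1\cup\Lambda^2\}.
\]
The null model is the case $\ell=q=0$, for which $t$ lies in $\K_0:=\{(h_\eta,0,\ldots,0)\}$.

\subsection{Likelihood ratio test of $H_0:M=1$ against $H_A:M=2$}

Let $\widehat\vartheta(\alpha)$ maximize $PL_n$ over the two-component parameters with $\alpha_1=\alpha$. For $\epsilon_1\in(0,1/2)$, the LRTS is
\[
LR_n(\epsilon_1):=\sup_{\epsilon_1\leq\alpha\leq1-\epsilon_1}2\{L_n(\widehat\vartheta(\alpha))-L_n(\widehat\eta)\}.
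\]
The first result is Proposition 2 of KS.

\begin{proposition}\label{P1}
If $M_0=1$ and Assumption \ref{A1} holds, then $LR_n(\epsilon_1)\to_dv_1$.
\end{proposition}

\subsection{Likelihood ratio test of $H_0:M=M_0$ against $H_A:M=M_0+1$}

For $0<\epsilon_1<1/(M_0+1)$, let $\widehat\vartheta$ maximize $PL_n$ over the $(M_0+1)$-component parameters whose weights are all at least $\epsilon_1$. Put $LR_n^{M_0}(\epsilon_1):=2\{L_n(\widehat\vartheta)-L_n(\widehat\eta)\}$.

\begin{proposition}\label{P2}
Let Assumption \ref{A1} hold with $a_n=o(1)$. Then $LR_n^{M_0}(\epsilon_1)\to_d\max\{v_1,\ldots,v_{M_0}\}$ if and only if $\min_j\alpha_j^*>2\epsilon_1$.
\end{proposition}

Proposition 3 of KS asserts this limit under $\alpha_j^*\in[\epsilon_1,1-\epsilon_1]$. Its proof, however, needs room to split each true component into two admissible ones. Proposition \ref{P2} shows that this condition cannot be dropped, and it establishes the limit whenever the limit is true.

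\section{EM test}

The EM test places no lower bound on the weights. It uses sets $\widehat D_1,\ldots,\widehat D_{M_0}$, built from $\widehat\eta$, that separate the true components. Label the components of $\widehat\eta$ to match those of $\eta^*$. Fix $m$, and let $j':=j$ for $j\leq m$ and $j':=j-1$ for $j>m$. Let $PL_n^m$ be the $(M_0+1)$-component penalized log-likelihood with $\Omega_j=\widehat\Sigma_{j'}$, taken from $\widehat\eta$, in (\ref{pen}). Write $\tau:=\alpha_m/(\alpha_m+\alpha_{m+1})$.

\begin{assumption}\label{A2}
(a) There are fixed open balls $U_j$ centered at $\theta_j^*$ such that, w.p.a.1, each $\widehat D_j$ contains $U_j$ and meets no other $U_i$. (b) $\mathcal T$ is a finite subset of $(0,1/2]$ that contains $1/2$. (c) The function $p:(0,1)\to(-\infty,0]$ is continuous and $p(1/2)=0$.
\end{assumption}
Part (a) spells out the consistency of $\widehat D_j$ required by KS.

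For $\tau_0\in\mathcal T$, let $\vartheta^{(1)}$ maximize $PL_n^m$ subject to $\tau=\tau_0$ and $\theta_j\in\widehat D_{j'}$ for all $j$. Given $\vartheta^{(k)}$, the E-step computes
\[
\pi_{ij}:=\alpha_j^{(k)}f(X_i|Z_i;\gamma^{(k)},\theta_j^{(k)})/f_{\vartheta^{(k)}}(X_i|Z_i),\qquad N_j:=\sum_{i=1}^n\pi_{ij}.
\]
The M-step gives weight $N_j/n$ to each component $j\neq m,m+1$. It divides the remaining weight between components $m$ and $m+1$ in the proportion\footnote{KS record $\tau$ and the averages $N_j/n$ separately and combine them in this way in the E-step. We use the combined weights in the likelihood too, which makes the iteration a generalized EM algorithm, as their proof requires.}
\begin{equation}\label{tau}
\tau^{(k+1)}:=\arg\max_\tau\{N_m\log\tau+N_{m+1}\log(1-\tau)+p(\tau)\}.
\end{equation}
It updates $\gamma$ and the $\theta_j$ by any rule that does not decrease $\sum_{i,j}\pi_{ij}\log f(X_i|Z_i;\gamma,\theta_j)+p_n(\vartheta)$. The closed-form update in KS is such a rule. By Jensen's inequality, $PL_n^m(\vartheta^{(k)})+p(\tau^{(k)})$ is nondecreasing in $k$ \citep{DLR77}. The test statistic is
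\[
\mathrm{EM}_n^{(K)}:=\max_{m\leq M_0}\ \max_{\tau_0\in\mathcal T}\ 2\{PL_n^m(\vartheta^{(K)})+p(\tau^{(K)})-L_n(\widehat\eta)\}.
\]
The last result is Proposition 4 of KS.

\begin{proposition}\label{P3}
Under Assumptions \ref{A1} and \ref{A2}, $\mathrm{EM}_n^{(K)}\to_d\max\{v_1,\ldots,v_{M_0}\}$ for every fixed $K\geq1$.
\end{proposition}

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}

\section{Proofs of the propositions}

In all appendices we replace $X$ by $X-\gamma^{*\top}Z$. Thus $\gamma^*=0$, and $X$ is independent of $Z$ with density $f_0(x)$. Define
\[
R_n(\vartheta):=2\{L_n(\vartheta)-L_n(\eta^*)\},\qquad Q_n(h):=2h\tp\nu_ns-h\tp\I h,\qquad V_n(A):=\sup_{h\in A}Q_n(h),
\]
and let $\K:=\K_1\cup\cdots\cup\K_{M_0}$. For nonempty $A$, $V_n(A)$ is a finite convex function of $\nu_ns$, hence a continuous one. Maximizing first over $h_\eta$ shows that $V_n(\K_m)-V_n(\K_0)$ equals (\ref{vm}) with $\nu_n\bar s^m$ in place of $G^m$. By the central limit theorem,
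\begin{equation}\label{limit}
V_n(\K)-V_n(\K_0)\to_d\max\{v_1,\ldots,v_{M_0}\}.
\end{equation}
The propositions share three further facts, which follow from Lemmas \ref{L1}--\ref{L3}.

\paragraph{Upper bound.} Let $\Sn$ be the set of parameters for which all eigenvalues of all $\Sigma_j$ are at least $n^{-3}$. For each $\epsilon>0$, uniformly over the $(M_0+1)$-component $\vartheta\in\Sn$ with all weights at least $\epsilon$,
\begin{equation}\label{upper}
R_n(\vartheta)\leq V_n(\K)+o_p(1).
\end{equation}
Indeed, $V_n(\K)\geq0$, so only parameters with $R_n\geq0$ matter. Lemma \ref{L3}(c) places them in $\bigcup_m\N_m(\delta_n,\epsilon)$ with $\delta_n\to0$. There Lemma \ref{L2}(b) applies, and $\sqrt n\,t\in\K$.

\paragraph{Lower bound.} For $h\in\K_m$, Lemmas \ref{L1}(d) and \ref{L2}(a) give a nonrandom sequence $\vartheta_n(h)$ with $\tau=1/2$, $\psi\to0$ and $R_n(\vartheta_n(h))=Q_n(h)+o_p(1)$. For $h\in\K_0$ it is the null parameter $\eta^*+h_\eta/\sqrt n$. For $A=\K$ or $A=\K_0$ and any random variables $W_n$,
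\begin{equation}\label{lower}
W_n\geq R_n(\vartheta_n(h))-o_p(1)\ \text{ for each }h\in A\quad\Longrightarrow\quad W_n\geq V_n(A)-o_p(1).
\end{equation}
To see this, take a dense sequence $h_1,h_2,\ldots$ in $A$. For each $J$ we have $W_n\geq\max_{j\leq J}Q_n(h_j)-o_p(1)$. By Dini's theorem, this maximum increases to $V_n(A)$ uniformly for $\nu_ns$ in a compact set, and $\nu_ns$ is tight.

\paragraph{Null fit.} The least squares residual covariance converges to $\operatorname{Var}(X)$. Hence $L_n(\widehat\eta)\geq PL_n(\widehat\eta)\geq PL_n(\eta^*)=L_n(\eta^*)-O_p(1)$, and $\widehat\eta\to_p\eta^*$ by Lemma \ref{L3}. Lemma \ref{L2}(b) gives $R_n(\widehat\eta)\leq V_n(\K_0)+o_p(1)$. For $h\in\K_0$, the penalties at $\widehat\eta$ and $\vartheta_n(h)$ differ by $o_p(1)$ because $a_n=O(1)$. So (\ref{lower}) applies to $W_n=R_n(\widehat\eta)$, and
\begin{equation}\label{null}
R_n(\widehat\eta)=V_n(\K_0)+o_p(1).
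\end{equation}

In each proof below, let $W_n$ be the test statistic plus $R_n(\widehat\eta)$. By (\ref{limit}) and (\ref{null}), convergence follows from $W_n=V_n(\K)+o_p(1)$.

\begin{proof}[Proof of Proposition \ref{P1}]
For every $\alpha$, $PL_n(\widehat\vartheta(\alpha))$ is at least its value at $\gamma=0$, $\theta_1=\theta_2=\theta_1^*$. This value is $O_p(n)$ and does not depend on $\alpha$. By Lemma \ref{L3}(a), w.p.a.1 all the $\widehat\vartheta(\alpha)$ lie in $\Sn$, and (\ref{upper}) bounds $W_n$ from above. For $h\in\K$,
\[
L_n(\widehat\vartheta(1/2))\geq PL_n(\widehat\vartheta(1/2))\geq PL_n(\vartheta_n(h))=L_n(\vartheta_n(h))+o_p(1),
\]
because $a_n=O(1)$ and all the covariance matrices in the last penalty tend to $\Sigma_1^*$. Now apply (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
At any fixed feasible parameter, $PL_n=O_p(n)$. Hence $\widehat\vartheta\in\Sn$ w.p.a.1 by Lemma \ref{L3}(a), and (\ref{upper}) applies. If $\min_j\alpha_j^*>2\epsilon_1$, each $\vartheta_n(h)$ is feasible for large $n$, and its penalty is $o_p(1)$ because $a_n=o(1)$. Then (\ref{lower}) gives the limit.

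Conversely, suppose $\alpha_m^*\leq2\epsilon_1$, which forces $M_0\geq2$. A feasible split of component $m$ has total weight at least $\alpha_m^*$. The proof of (\ref{upper}) thus gives $W_n\leq V_n(\K')+o_p(1)$, where $\K'$ is the union of the $\K_j$, $j\neq m$, and of those $h\in\K_m$ that do not decrease the $m$th weight. Choose $h_0\in\K_m$ that decreases this weight and has $T\neq0$. It lies outside the closure of $\K'$. So $V_n(\K')\leq V_n(\K)$, with strict inequality when $\nu_ns$ is near $\I h_0$. The Gaussian limit of $\nu_ns$ has full support. The limit law of $V_n(\K')-V_n(\K_0)$ is therefore strictly stochastically smaller than that in (\ref{limit}), and the stated convergence fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
For $h\in\K_m$, w.p.a.1 $\vartheta_n(h)$ is feasible in the initial maximization with $\tau_0=1/2$. Its penalty is $o_p(1)$, since $\widehat\eta$ is consistent. Monotonicity of the iteration and (\ref{lower}) give $W_n\geq V_n(\K)-o_p(1)$.

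For the reverse inequality, fix $m$ and $\tau_0$. Compare $\vartheta^{(1)}$ with the true parameter split in the proportion $\tau_0$. Monotonicity gives
\[
L_n(\vartheta^{(k)})\geq PL_n^m(\vartheta^{(k)})\geq L_n(\eta^*)+p(\tau_0)-o_p(1),
\]
so Lemma \ref{L3}(a) and (b) apply to every iterate. Both penalties are nonpositive. By (\ref{upper}), it suffices to find constants $\epsilon^{(k)}>0$ such that w.p.a.1 all weights of $\vartheta^{(k)}$ are at least $\epsilon^{(k)}$.

For $k=1$, Lemma \ref{L3}(b) shows that the components in $U_i$ have total weight $\alpha_i^*+o_p(1)$. Only components $j$ with $j'=i$ can lie in $U_i$. Hence $\epsilon^{(1)}=\tau_0\min_i\alpha_i^*/2$ will do.

Suppose that the claim holds for $k$. By Lemma \ref{L3}(c), w.p.a.1 $\gamma^{(k)}$ and all $\theta_j^{(k)}$ lie in fixed compact sets. The $\pi_{ij}$ are then bounded away from zero for $(X_i,Z_i)$ in a fixed ball of positive probability. Thus there is $b>0$ such that w.p.a.1 $N_j\geq bn$ for all $j$. Comparing the maximizer in (\ref{tau}) with $\tau=1/2$ gives
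\[
N_m\log\tau^{(k+1)}+N_{m+1}\log(1-\tau^{(k+1)})\geq-n\log2 .
\]
Both $\tau^{(k+1)}$ and $1-\tau^{(k+1)}$ are therefore at least $2^{-1/b}$, and we can take $\epsilon^{(k+1)}=b\,2^{-1/b}$.
\end{proof}

\section{Quadratic approximation of the log-likelihood}

Fix $m$, $\epsilon\in(0,1/2]$ and a sufficiently small $\delta>0$. Lemma \ref{L1} expands the density in terms of the vector $t$ of (\ref{tdef}), and Lemma \ref{L2} transfers the expansion to the log-likelihood. Write $g(x):=f_\vartheta(x|0)^{1/3}$ and $g_0:=f_0^{1/3}$.

\begin{lemma}\label{L1}
Parts (a)--(c) hold uniformly on $\N_m(\delta,\epsilon)$.
\begin{enumerate}
\item[(a)] $|t|\asymp|\eta-\eta^*|+|\ell||q|+|q|^2+|\ell|^4$.
\item[(b)] For each fixed $(x,z)$, $f_\vartheta/f_0-1=t\tp s+O(|\psi||t|)$.
\item[(c)] For each partial derivative $\partial$ in $x$ of order zero or more, $|\partial g_0|\leq Ce^{-|x|}$ and $|\partial(g-g_0)|\leq C|t|e^{-|x|}$.
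\item[(d)] For each $h\in\K_m$ there is a sequence $\vartheta_n(h)$ with $\tau=1/2$, $\psi\to0$, and $\sqrt n\,t=h$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A product of nonzero polynomials is nonzero. By homogeneity and compactness, $|\ell q|\asymp|\ell||q|$, $|q^2|\asymp|q|^2$ and $|\ell^4|\asymp|\ell|^4$. The cubic and quartic parts of $T$ occupy different coordinates, and the quartic part has order $\max\{|q|^2,|\ell|^4\}$. This proves (a). The quartic term that $T$ omits has order $\min\{|q|^2,|\ell|^4\}\leq|\ell|^2|q|$, so
\begin{equation}\label{drop}
T=\ell q+q^2/2-\omega\ell^4+O(|\psi||t|).
\end{equation}

(b) The mixture (\ref{split}) has moment generating function $e^{c(u)}\Phi(\ell(u),q(u))$, where
\[
\Phi(a,b):=e^{-a^2/2}Ee^{BH},\qquad H:=a+b-\kappa a^2/6 .
\]
Since $EB=0$ and $B^2=\kappa B+1$, the first four cumulants of $B$ are $0$, $1$, $\kappa$ and $\kappa^2-2$. Let $\equiv$ denote equality of power series up to multiples of $a^5$, $a^2b$, $ab^2$ and $b^3$; these include all monomials of degree five or more. Then
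\[
H^2\equiv a^2+2ab+b^2-\frac{\kappa a^3}{3}+\frac{\kappa^2a^4}{36},\qquad H^3\equiv a^3-\frac{\kappa a^4}{2},\qquad H^4\equiv a^4,
\]
and therefore
\begin{equation}\label{series}
\log\Phi\equiv-\frac{a^2}{2}+\frac{H^2}{2}+\frac{\kappa H^3}{6}+\frac{(\kappa^2-2)H^4}{24}\equiv ab+\frac{b^2}{2}-\omega a^4 .
\end{equation}
The square of the right side is $\equiv0$, so $\Phi\equiv1+ab+b^2/2-\omega a^4$.

For any polynomial $S$, the function $S(\nabla_\mu)f(\cdot|0;\gamma,\theta_m)$ has Laplace transform $S(u)e^{c(u)}$. Write $\Phi=\sum\Phi_{ij}a^ib^j$, differentiate under the integral sign, and use uniqueness of Laplace transforms. This shows that, for fixed $(x,z,\eta,\tau)$, the Taylor series of $f_\vartheta$ in the coefficients of $(\ell,q)$ is
\begin{equation}\label{taylor}
f_\eta+\alpha_m\sum_{i+j\geq1}\Phi_{ij}\,(\ell^iq^j)(\nabla_\mu)f(x|z;\gamma,\theta_m),
\end{equation}
where $\alpha_m$ and $\theta_m$ are those of $\eta$. Apply Taylor's theorem through degree four. By (a), the terms discarded by $\equiv$ and the remainder $O(|\ell|^5+|q|^5)$ are $O(|\psi||t|)$. Replacing $\eta$ by $\eta^*$ in the three surviving terms of the sum costs $O(|\psi||t|)$ as well. Finally, $f_\eta/f_0-1=(\eta-\eta^*)\tp s_\eta+O(|\eta-\eta^*|^2)$. Together with (\ref{drop}), this gives (b).

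(c) Each weighted component of $f_\vartheta(x|0)$ is the exponential of a quadratic in $x$ whose coefficients are smooth in $(\psi,\tau)$. Every derivative of $f_\vartheta(x|0)$ in $(x,\psi)$ is thus bounded by $C(1+|x|)^Cf_\vartheta(x|0)$. By the chain rule, every such derivative of $g$ is bounded by $C(1+|x|)^Cg\leq Ce^{-|x|}$.

By (\ref{series}), every term of the sum in (\ref{taylor}) has bidegree $(i,j)$ coordinatewise at least $(1,1)$, $(0,2)$ or $(4,0)$. This property of the nonconstant terms survives taking the cube root of the series and differentiating in $x$. Taylor's theorem through degree three now shows that $\partial g$ differs from its value at $\ell=q=0$ by at most $C(|\ell||q|+|q|^2+|\ell|^4)e^{-|x|}$. That value differs from $\partial g_0$ by at most $C|\eta-\eta^*|e^{-|x|}$. Now use (a).

(d) Take $\eta=\eta^*+h_\eta/\sqrt n$. If the block $T$ of $h$ is zero, take both forms to be zero. Otherwise, rescaling lets us write $T=\ell q+q^2/2$ with $q\neq0$, or $T=\ell q-\omega\ell^4$ with $\ell\neq0$. Use the forms $(n^{-1/4}\ell,n^{-1/4}q)$ in the first case and $(n^{-1/8}\ell,n^{-3/8}q)$ in the second.
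\end{proof}

The density ratio itself need not be square integrable. For a standard normal null and scalar $Z$, changing only $\gamma$ gives it second moment $E\exp(\gamma^2Z^2)$, which can be infinite even when $Z$ has all moments. For the cube root we can use the envelope
\[
F(x,z):=(1+|z|)/g_0(x),\qquad PF^2=E(1+|Z|)^2\int f_0^{1/3}\,dx<\infty .
\]

\begin{lemma}\label{L2}
Let Assumption \ref{A1} hold and let $\delta_n\to0$. Uniformly on $\N_m(\delta_n,\epsilon)$:
\begin{enumerate}
\item[(a)] for each $A<\infty$, $R_n(\vartheta)=Q_n(\sqrt n\,t)+o_p(1)$ where $\sqrt n|t|\leq A$;
\item[(b)] $R_n(\vartheta)\leq\max\{0,Q_n(\sqrt n\,t)\}+o_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t=0$ then $\psi=0$ and $R_n=0$, so assume $t\neq0$. Put $w:=(f_\vartheta/f_0)^{1/3}-1$ and $r:=(3w-t\tp s)/|t|$. We have
\begin{equation}\label{w}
g_0(x)w=g(x-\gamma\tp z)-g_0(x)=(g-g_0)(x-\gamma\tp z)-\int_0^1z\tp\gamma\,\nabla g_0(x-\xi\gamma\tp z)\,d\xi .
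\end{equation}
Since $|\gamma|\leq|t|$, Lemma \ref{L1}(c) gives $|w|\leq C|t|F$. By Lemma \ref{L1}(b), the supremum of $|r|$ over $\N_m(\delta_n,\epsilon)$ tends to zero at each $(x,z)$. It is bounded by $CF+|s|$, so dominated convergence gives
\begin{equation}\label{L2conv}
P\sup r^2\to0 .
\end{equation}

We claim that the functions $r$ belong to a Donsker class. Let $k$ be $(g-g_0)/|t|$ or a coordinate of $\nabla g_0$. By Lemma \ref{L1}(c),
\[
k(x)=\int1\{y\leq x\}\,\partial_1\cdots\partial_dk(y)\,dy,\qquad|\partial_1\cdots\partial_dk(y)|\leq Ce^{-|y|},
\]
where $y\leq x$ is meant coordinatewise. So (\ref{w}) expresses $w/|t|$ as an integral, against a signed measure of total variation at most $C$, of the functions
\[
z_i\,1\{y\leq x-\beta\tp z\}/g_0(x),\qquad z_0:=1,
\]
indexed by $(i,y,\beta)$. The indicators are those of intersections of $d$ half-spaces in $(x,z)$. These functions therefore form finitely many VC classes with envelope $F$. The Riemann sums of the integral converge pointwise and, by domination, in $L^2(P)$. Facts (E1)--(E3) of Appendix C now prove the claim, and with (\ref{L2conv}) they give $\sup|\nu_nr|=o_p(1)$. Also $\sup P_nr^2=o_p(1)$ by (\ref{L2conv}) and Markov's inequality. Hence, uniformly,
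\begin{equation}\label{three}
3\nu_nw=t\tp\nu_ns+o_p(|t|),\qquad9Pw^2=t\tp\I t+o(|t|^2),\qquad9P_nw^2=t\tp\I t+o_p(|t|^2).
\end{equation}

The $L^3(dx)$ norm of (\ref{w}) is at most $2$, because $g^3$ and $g_0^3$ are densities. By Lemma \ref{L1}(c), it is also at most $C|t|(1+|z|)$. Dominated convergence gives
\[
P|w|^3\leq E\min\{2,C|t|(1+|Z|)\}^3=o(|t|^2).
\]
The identity $P(1+w)^3=1$ therefore yields $Pw=-Pw^2+o(|t|^2)$. With $h:=\sqrt n\,t$, (\ref{three}) gives
\begin{equation}\label{linear}
R_n(\vartheta)=6nP_n\log(1+w)\leq6nP_nw=2h\tp\nu_ns-\tfrac23h\tp\I h+o_p(|h|+|h|^2).
\end{equation}

If $|h|\leq A$, then $\max_i|w(X_i,Z_i)|\leq CAn^{-1/2}\max_iF(X_i,Z_i)=o_p(1)$, since $PF^2<\infty$. Thus $R_n=6nP_nw-3nP_nw^2(1+o_p(1))$, and (a) follows from (\ref{three}) and (\ref{linear}). Because $\I$ is positive definite, we can choose $A$ so that, with limiting probability as close to one as we wish, the right side of (\ref{linear}) is negative whenever $|h|>A$. Together with (a), this proves (b).
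\end{proof}

\section{Auxiliary results}

We use the following facts from \citet{VW96}, where ``VC'' means VC-subgraph. Our VC classes and their transforms are jointly Borel in the observation and a Euclidean index, so the measurability conditions hold.
\begin{enumerate}
\item[(E1)] Finite-dimensional spaces of functions are VC, as are the indicators of intersections of a fixed number of half-spaces. The property is preserved by adding, or multiplying by, a fixed function. Truncation to an interval does not increase the VC index. For every probability measure $Q$ and $0<\varepsilon<1$, a VC class with envelope $F$ is covered by $(A/\varepsilon)^A$ balls of $L^2(Q)$ radius $\varepsilon\|F\|_{L^2(Q)}$, where $A$ depends only on the index (Section 2.6).
\item[(E2)] A class with such a covering bound and $PF^2<\infty$ is Donsker, and $E\sup_r|\nu_nr|\leq C(PF^2)^{1/2}$ with $C$ depending only on $A$ (Theorems 2.5.2 and 2.14.1).
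\item[(E3)] For classes with square-integrable envelopes, the Donsker property is preserved by finite unions, symmetric convex hulls, and limits taken both pointwise and in $L^2(P)$ (Section 2.10). In a Donsker class, $\sup\{|\nu_nr|:Pr^2\leq\varepsilon_n\}=o_p(1)$ whenever $\varepsilon_n\to0$ (Section 2.1).
\end{enumerate}
We also use the theorem of \citet{YS68} that a finite mixture of nondegenerate multivariate normal laws determines its mixing measure $\Pi_\vartheta:=\sum_j\alpha_j\delta_{\theta_j}$. Let $\rho$ metrize weak convergence of mixing measures.

\begin{lemma}\label{L3}
Let Assumption \ref{A1} hold. Fix $M$, and let $\vartheta$ range over all $M$-component parameters, with no restriction to $\Theta_\gamma$, $\Theta_\mu$ or $\Theta_\Sigma$. Put $\mathcal A_n:=\{\vartheta\in\Sn:R_n(\vartheta)\geq-\sqrt n\}$.
\begin{enumerate}
\item[(a)] If the $\Omega_j$ in (\ref{pen}) have positive definite probability limits, then w.p.a.1 every $\vartheta$ with $PL_n(\vartheta)\geq-n^{3/2}$ lies in $\Sn$.
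\item[(b)] $|\gamma|+\rho(\Pi_\vartheta,\Pi_{\eta^*})=o_p(1)$ uniformly on $\mathcal A_n$.
\item[(c)] For each $\epsilon>0$ there is a sequence $\delta_n\to0$ such that the following hold w.p.a.1, up to relabeling. If $M=M_0$, every $\eta\in\mathcal A_n$ has $|\eta-\eta^*|\leq\delta_n$. If $M=M_0+1$, every $\vartheta\in\mathcal A_n$ with all weights at least $\epsilon$ lies in $\bigcup_m\N_m(\delta_n,\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma$ be the smallest eigenvalue of any $\Sigma_j$. Then $f_\vartheta\leq\sigma^{-d/2}$. Each eigenvalue $y$ of $\Omega_j\Sigma_j^{-1}$ contributes $y-\log y-1\geq\max\{0,y/2-1\}$ to the sum in (\ref{pen}), and some $y$ is at least $\min_j\lambda_{\min}(\Omega_j)/\sigma$. Since $a_n\geq1/n$, w.p.a.1
\[
PL_n(\vartheta)\leq\frac{nd}{2}\log\frac1\sigma-\frac{1}{Cn\sigma}+1\quad\text{for all }\vartheta .
\]
For large $n$, the right side is increasing on $0<\sigma\leq n^{-3}$ and is below $-n^{3/2}$ at $\sigma=n^{-3}$.

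(b) We first bound $D(\vartheta):=E\int|f_\vartheta(x|Z)-f_0(x)|\,dx$. Omit components of zero weight. Let $r_j$ be $\log\{\alpha_jf(x|z;\gamma,\theta_j)/f_0(x)\}$ truncated to $[-b,b]$, where $b:=n^{1/4}$, and put
\[
\chi_\vartheta:=\log\frac{1+\sum_je^{r_j}}{2}.
\]
Before truncation, $r_j$ is a quadratic polynomial in $(x,z)$ minus the fixed function $\log f_0$. Moreover, $\chi_\vartheta$ is $1$-Lipschitz in each $r_j$ and is bounded by $Cb$. By (E1), the $\chi_\vartheta$ satisfy the covering bound with $A$ independent of $n$. Then (E2) gives $\sup_\vartheta|P_n\chi_\vartheta-P\chi_\vartheta|=O_p(b/\sqrt n)=o_p(1)$.

We have $\max_i\{-\log f_0(X_i)\}=O_p(\log n)$. So w.p.a.1 the upper truncation is inactive at every observation for every $\vartheta\in\Sn$. Since $\log\{(1+y)/2\}\geq\frac12\log y$, it follows that, uniformly on $\Sn$,
\[
\frac{R_n(\vartheta)}{4n}\leq P_n\chi_\vartheta\leq P\log\frac{f_0+f_\vartheta}{2f_0}+Me^{-b}+o_p(1)\leq-\frac{D(\vartheta)^2}{8}+o_p(1).
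\]
The last step is Pinsker's inequality. Hence $\sup_{\mathcal A_n}D=o_p(1)$.

It remains to show that a nonrandom sequence with $D(\vartheta_n)\to0$ has $\gamma_n\to0$ and $\Pi_{\vartheta_n}\to\Pi_{\eta^*}$. Let $f_n:=f_{\vartheta_n}(\cdot|0)$, so that $D(\vartheta_n)=E\|f_n-f_0(\cdot+\gamma_n\tp Z)\|_1$. For an independent copy $Z'$ of $Z$, the triangle inequality gives
\[
E\|f_0(\cdot+\gamma_n\tp(Z-Z'))-f_0\|_1\leq2D(\vartheta_n)\to0 .
\]
The function $y\mapsto\|f_0(\cdot+y)-f_0\|_1$ is continuous, is positive for $y\neq0$, and tends to $2$ at infinity. Thus $\gamma_n\tp(Z-Z')\to_p0$. If $\gamma_n\not\to0$, some limit point $\bar\gamma$ of $\gamma_n/|\gamma_n|$ makes $\bar\gamma\tp Z$ almost surely constant. A change of $\gamma$ in the direction $\bar\gamma$ could then be offset by shifting all the means, which contradicts the nonsingularity of $\I$. So $\gamma_n\to0$, and consequently $f_n\to f_0$ in $L^1$.

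From any subsequence, extract one along which the weights converge. A component with positive limiting weight has density at most $Cf_n$, so these densities are tight and uniformly integrable. Tightness bounds the mean and covariance, and uniform integrability keeps the determinant away from zero. Along a further subsequence these components converge to nondegenerate normal laws, whose mixture is $f_0$. Identifiability gives $\Pi_{\vartheta_n}\to\Pi_{\eta^*}$.

(c) By (b), each $\theta_j^*$ is approached by fitted components whose total weight tends to $\alpha_j^*$. This settles the case $M=M_0$. If all weights are at least $\epsilon$, every fitted component approaches some $\theta_j^*$. When $M=M_0+1$, exactly one true component, say the $m$th, therefore attracts two fitted ones. For this pair $\tau\in[\epsilon,1-\epsilon]$, and (\ref{inverse}) shows that $\psi\to0$ uniformly.
\end{proof}

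\end{document}
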